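# A short proof of the cylinder theorems for submanifolds of nonnegative Ricci curvature in Minkowski spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a complete submanifold of a Minkowski space that has nonnegative Ricci curvature and contains a straight line is a cylinder. The proof is one maximum-principle argument and needs no formula for the curvature of the submanifold. It gives the cylinder theorems of Borisenko and Nikolayevsky in every codimension, without their hypotheses on the inertia of the second fundamental form.

## 1. Introduction

A *Minkowski space* is $\mathbb R^N$ with a positively homogeneous norm $F$, not necessarily symmetric, that is smooth away from $0$ and for which $g_y=\operatorname{Hess}_y(F^2/2)$ is positive definite for all $y\ne0$.

Let $f:M^n\to\mathbb R^N$ be a smooth immersion of a connected manifold. We identify $T_xM$ with $df(T_xM)$ and denote the induced Finsler metric by $F$ as well. We use the following terminology.

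- *Complete* means forward and backward complete. This is equivalent to completeness for the metric induced by any Euclidean norm.
- $M$ *contains a straight line with direction* $e\neq0$ if some smooth curve $\gamma:\mathbb R\to M$ satisfies $f(\gamma(t))=f(\gamma(0))+te$.
- $M$ is a *cylinder with a $k$-dimensional generatrix* if $f(M)+E=f(M)$ for some $k$-dimensional linear subspace $E$.
- The *null space* $\mathcal L_x\subset T_xM$ is the kernel of the second fundamental form for any Euclidean norm. Equivalently, it is the kernel of the differential of the Gauss map $G(x)=T_xM$. Its dimension $\mu(x)$ is the *index of relative nullity*.

### Previous results

A complete Euclidean submanifold with $\operatorname{Ric}\ge0$ and $\mu\ge k$ is a cylinder with a $k$-dimensional generatrix. See Hartman [9] for nonnegative sectional curvature and Maltz [10] for Ricci curvature. Borisenko [3] obtained cylinder theorems in Minkowski spaces, in particular for hypersurfaces of Randers spaces.

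For general Minkowski spaces, the best results and the only proofs of them that we know are due to Borisenko and Nikolayevsky [4]. They involve the *type* $\mathrm j(x)$, the least positive index of inertia among the second fundamental forms of maximal rank at $x$. For complete $M$ with $\operatorname{Ric}\ge0$, their two main theorems are:

- **[4, Theorem 1].** If $N=n+1$, $M$ contains a straight line, and $\mathrm j\ne1$ everywhere, then $M$ is a cylinder.
- **[4, Theorem 2].** If $N=n+2$, $\mu\equiv k\ge1$, and $\mathrm j\notin\{1,2\}$ everywhere, then $M$ is a cylinder with a $k$-dimensional generatrix.

They remark that some extra condition such as $\mathrm j\neq1$ is "most likely unavoidable".

### What is new

Neither the condition on the type nor the condition on the codimension is needed.

**Theorem A.** *Let $M$ be a complete connected immersed submanifold of a Minkowski space with $\operatorname{Ric}\ge0$. If $M$ contains a straight line with direction $e$, then $f(M)+\mathbb Re=f(M)$.*

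**Theorem B.** *Let $M$ be a complete connected immersed submanifold of a Minkowski space with $\operatorname{Ric}\ge0$. If $\mu\ge k\ge1$ everywhere, then $M$ is a cylinder with a $k$-dimensional generatrix.*

Theorem A is proved in §§2–4, and Theorem B is a short corollary (§5). In §6 we also recover Theorems 3 and 4 of [4], on ruled submanifolds.

Both main proofs in [4] start from a lengthy computation of the Ricci curvature of a graph. The first then uses the connectedness of a quadric cone, Toponogov's splitting theorem, and a lemma on immersions of metric products. The second uses canonical forms and perturbations of matrix pencils, the classification of intersections of two quadrics up to diffeomorphism, a Borsuk–Ulam argument, and a cylinder theorem from [3].

We use none of these, and we quote no splitting or cylinder theorem. Let $w(x)$ be the extra length needed to travel from one end of the line to the other by way of $x$. The proof has two steps.

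1. If $\operatorname{Ric}\ge0$, then $w\equiv0$, by a maximum principle.
2. If $w(x)=0$, then $e$ is tangent at $x$, by the strict convexity of the unit ball.

Step 1 follows the first half of the proof of the Cheeger–Gromoll theorem [6, 8], using Hopf's barrier and Calabi's support functions [5]. The use of one-sided Hessian bounds for a quasilinear operator comes from Andersson, Galloway and Howard [1], who credit Eschenburg.

Ohta [11, Proposition 4.1] proved Step 1 for Finsler manifolds of nonnegative *weighted* Ricci curvature, a different hypothesis that involves a measure. Our observation is that no measure is needed. The Laplacian of the osculating Riemannian metric, familiar from Finsler comparison geometry [12, 13], acts on distance functions as one fixed quasilinear elliptic operator.

## 2. Distance functions

In §§2–3, $(M^n,F)$ is any complete connected Finsler manifold, with fundamental tensor $g_y$ and possibly nonsymmetric distance $d$. We use three textbook facts.

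**(F1)** [2, §§1.2, 14.8] If $F(y)=1$, then $g_y(y,v)\le F(v)$ for all $v$, with equality exactly when $v\in\mathbb R_{\ge0}\,y$. The Legendre map $y\mapsto g_y(y,\cdot)$ is a diffeomorphism from the nonzero vectors onto the nonzero covectors. Its fibre derivative is $g_y$.

**(F2)** [2, Chapters 6–8] Closed forward and backward balls are compact, and any two points are joined by a minimizing geodesic. If the arc from $p$ to $q\neq p$ is a proper subarc of a minimizing geodesic, then $d$ is smooth near $(p,q)$.

**(F3)** [12, §6.2]; see also [11, §2.2]. If the integral curves of a unit vector field $V$ are geodesics, then $\operatorname{Ric}(V)$ equals the Ricci curvature of the Riemannian metric $g_V$ in the direction $V$.

Call a covector $\xi$ *unit* if $\max_{F(y)=1}\xi(y)=1$. A *distance function* is a smooth function $u$ on an open set whose differential is everywhere unit.

For such a function, $du=g_V(V,\cdot)$ for a unique unit vector field $V$. We have $du\le F$, with equality on $V$, so the integral curves of $V$ are locally minimizing and hence are geodesics. Also, $V$ is the gradient of $u$ for the Riemannian metric $g_V$, and $g_V(V,V)=1$. Define
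$$\Delta u=\text{the Laplacian of $u$ in the Riemannian metric } g_V .$$
In a chart, $Du$ and $D^2u$ denote the ordinary first and second derivatives.

**Lemma 1.**

(a) *In each chart, every distance function satisfies $\Delta u=Q(x,Du,D^2u)$, where*
$$Q(x,\xi,S)=\operatorname{tr}\big(a(x,\xi)S\big)+b(x,\xi).$$
*Here $a$ and $b$ are smooth for $\xi\ne0$ and independent of $u$, and $a$ is positive definite.*

(b) *Suppose $\operatorname{Ric}\ge0$. Let the arc from $p$ to $q$ be a proper subarc of a minimizing geodesic, of length $r>0$. Then $u=d(p,\cdot)$ and $v=-d(\cdot,q)$ are distance functions near $q$ and $p$ respectively, and*
$$\Delta u(q)\le n/r,\qquad \Delta v(p)\ge -n/r .$$

*Proof.* (a) In coordinates,
$$\Delta u=\partial_iV^i+V\big(\log\sqrt{\det g_V}\big).$$
We have $V=Y(x,Du)$, where $Y$ is the inverse of the Legendre map. By (F1), the first term is $g^{ij}(x,V)\,\partial_i\partial_ju$ plus a smooth function of $(x,Du)$.

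The second term is the derivative of $\log\sqrt{\det g_{\sigma'(t)}}$ at $t=0$, where $\sigma$ is the geodesic with $\sigma'(0)=V(x)$. It is therefore also a smooth function of $(x,Du)$.

(b) Let $\sigma:[0,r]\to M$ be the arc, with unit speed. By (F2), $u$ is smooth near $\sigma((0,r])$ and $v$ is smooth near $\sigma([0,r))$. The triangle inequality gives $du,dv\le F$, with equality along minimizing geodesics from $p$ and to $q$ respectively. So both are distance functions, with $V=\sigma'$ along $\sigma$.

Put $h(t)=\Delta u(\sigma(t))$. The Riemannian Bochner formula for $g_V$ and (F3) give
$$h'=-|\operatorname{Hess}u|^2-\operatorname{Ric}(V)\le-h^2/n\qquad\text{on }(0,r].$$
If $h(r)>0$, then $h>0$ throughout and $(1/h)'\ge1/n$, so $1/h(r)\ge r/n$. In all cases $h(r)\le n/r$.

The function $t\mapsto-\Delta v(\sigma(r-t))$ satisfies the same differential inequality, which gives the second bound. ∎

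## 3. A detour from a line costs nothing

Let $\gamma:\mathbb R\to M$ be a *line*, that is, $d(\gamma(s),\gamma(t))=t-s$ for all $s<t$. For $T>0$ put
$$w_T(x)=d(\gamma(-T),x)+d(x,\gamma(T))-2T .$$
By the triangle inequality, $w_T$ is nonnegative, is nonincreasing in $T$, and satisfies
$$|w_T(x)-w_T(y)|\le d(x,y)+d(y,x).$$
Thus $w=\lim_{T\to\infty}w_T$ is continuous and nonnegative, and $w(\gamma(0))=0$.

**Proposition 2.** *If $\operatorname{Ric}\ge0$, then $w\equiv0$.*

*Proof.* Suppose not. Since $M$ is connected, the zero set of $w$ has a boundary point. Near it, choose a chart containing the closed unit ball $B$ such that $w(0)>0$ and $w(z)=0$ for some $z$ with $|z|<1$. Choose $\rho\in(0,|z|)$ such that $w>0$ on the sphere $|x|=\rho$, and put $\Omega=\{\rho\le|x|\le1\}$.

**Two constants.** Consider the pairs $(p,x)$ where $x\in B$ and $p$ is the midpoint of a minimizing geodesic of length $2$ ending at $x$. By (F2) they form a compact set, near which $d$ is smooth. The same holds for the pairs $(x,q)$ where $q$ is the midpoint of such a geodesic starting at $x$. So there is $C_0>0$ such that, for all these pairs,
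$$D^2d(p,\cdot)\le C_0I,\qquad D^2d(\cdot,q)\le C_0I\qquad\text{at }x. \tag{1}$$
A smooth function is Lipschitz on compact subsets of its domain. So there is $C_1$ such that
$$|Q(x,\xi,S)-Q(x,\xi',S)|\le C_1|\xi-\xi'| \tag{2}$$
whenever $x\in B$, the covectors $\xi,\xi'$ are unit, and $S$ has operator norm $\|S\|\le C_0+1$.

**The barrier.** Put $\varphi=\varepsilon(e^{-\lambda|x|^2}-e^{-\lambda})$, with $\varepsilon,\lambda>0$. Writing $a=a(x,\xi)$, we have
$$\operatorname{tr}(aD^2\varphi)-C_1|D\varphi|=2\varepsilon\lambda e^{-\lambda|x|^2}\big(2\lambda\,x^{\mathsf T}ax-\operatorname{tr}a-C_1|x|\big).$$
Fix $\lambda$ so large that the last factor is positive for all $x\in\Omega$ and all unit $\xi$. Then fix $\varepsilon$ so small that $\|D^2\varphi\|\le1$ on $B$ and $\varphi\le w$ on $|x|=\rho$. By compactness, we can fix $r\ge1$ such that
$$\operatorname{tr}\big(a(x,\xi)D^2\varphi\big)-C_1|D\varphi|>2n/r\qquad\text{for all $x\in\Omega$ and all unit $\xi$}. \tag{3}$$

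Finally, take $T$ so large that $w_T(z)<\varphi(z)$ and that both $d(\gamma(-T),\cdot)$ and $d(\cdot,\gamma(T))$ exceed $r+1$ on $B$. The function $w_T-\varphi$ is nonnegative on $\partial\Omega$ and negative at $z$. It therefore attains its minimum over $\Omega$ at an interior point $x$.

**The contradiction.** Choose minimizing geodesics from $\gamma(-T)$ to $x$ and from $x$ to $\gamma(T)$. Let $p_s$ and $q_s$ be the points on them with $d(p_s,x)=s=d(x,q_s)$, and set
$$u_s=d(p_s,\cdot)-s,\qquad v_s=s-d(\cdot,q_s),\qquad u=u_r,\quad v=v_r .$$
For $0<s\le r$, these are distance functions near $x$, by Lemma 1(b). The triangle inequality gives
$$u\le u_1,\qquad v\ge v_1,\qquad u-v\ge w_T-w_T(x),$$
with equality at $x$ in each case. Hence $u-v-\varphi$ has a local minimum at $x$, and at this point
$$Du-Dv=D\varphi,\qquad D^2u-D^2v\ge D^2\varphi. \tag{4}$$
Together with (1), this gives
$$-C_0I\le D^2v_1\le D^2v\le D^2u+I\le D^2u_1+I\le(C_0+1)I .$$
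So (2) applies with $S=D^2v(x)$. By Lemma 1(a), (4) and (3), at $x$ we have
$$\begin{aligned}
\Delta u-\Delta v&=\operatorname{tr}\big(a(x,Du)(D^2u-D^2v)\big)+Q(x,Du,D^2v)-Q(x,Dv,D^2v)\\
&\ge\operatorname{tr}\big(a(x,Du)D^2\varphi\big)-C_1|D\varphi|\\
&>2n/r .
\end{aligned}$$
But Lemma 1(b) gives $\Delta u-\Delta v\le2n/r$ at $x$, a contradiction. ∎

## 4. Proof of Theorem A

Normalize $F(e)=1$, and let $\ell=g_e(e,\cdot)$, a linear function on $\mathbb R^N$. By (F1), $F-\ell\ge0$, with equality only on $\mathbb R_{\ge0}\,e$. Every curve $c$ in $M$ from $\gamma(-T)$ to $\gamma(T)$ satisfies $\int\ell(c')=2T$. Therefore
$$\operatorname{length}(c)-2T=\int(F-\ell)(c')\ge0. \tag{5}$$
In particular $\gamma$ is a line, and $w\equiv0$ by Proposition 2.

Suppose that $e\notin T_xM$ for some $x$. By compactness of the unit sphere in $T_xM$, there is $\delta>0$ such that $F-\ell\ge\delta F$ on $T_yM$ whenever $d(x,y)\le\delta$.

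For large $T$ we have $d(x,\gamma(T))>\delta$. A curve $c$ as above that passes through $x$ then continues for a length at least $\delta$. The first piece of length $\delta$ after $x$ contributes at least $\delta^2$ to (5). Hence $w_T(x)\ge\delta^2$ for all large $T$, contradicting $w(x)=0$.

So the constant vector $e$ is tangent to $M$ everywhere. It defines a smooth vector field of constant Euclidean length, which is complete because $M$ is complete. The map $f$ sends its integral curve through $x$ to the line $t\mapsto f(x)+te$, $t\in\mathbb R$. ∎

## 5. Proof of Theorem B

We need only the classical fact that the leaves of minimal relative nullity are complete (see [7]). It involves neither $F$ nor a curvature assumption, and we include a proof. In this section $\nabla$, $\exp$, geodesics and the second fundamental form $\alpha$ refer to a Euclidean norm on $\mathbb R^N$.

**Lemma 3.** *Let $M$ be complete, and let $\mu$ attain its minimum at $p$. Then $M$ contains a straight line with direction $e$ for every nonzero $e\in\mathcal L_p$.*

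*Proof.* The set $U$ where $\mu$ is minimal is open, and $\mathcal L$ is a smooth distribution on it. For sections $X,Y$ of $\mathcal L$ and any vector field $Z$, the Codazzi equation gives
$$\alpha(\nabla_XY,Z)=-(\nabla_X\alpha)(Y,Z)=-(\nabla_Z\alpha)(X,Y)=0 .$$
So $\mathcal L$ is integrable on $U$, with totally geodesic leaves. A geodesic that starts tangent to $\mathcal L$ thus remains tangent to it as long as it stays in $U$. During that time it is straight in $\mathbb R^N$, and the Gauss map $G$ is constant along it.

It remains to show that $\gamma(t)=\exp_p(te)$ never leaves $U$. There is nothing to prove if $\mu$ is constant, as in [4]. In general, replacing $e$ by $-e$ if necessary, suppose that $\tau>0$ is the first exit time.

Extend $e$ to a local section $X$ of $\mathcal L$, and put $\Phi_t(x)=\exp_x(tX(x))$. For each $t\in[0,\tau)$, the arcs $\Phi_s(x)$, $0\le s\le t$, lie in $U$ for all $x$ sufficiently near $p$. So $G\circ\Phi_t=G$ near $p$, and
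$$dG_{\gamma(t)}\circ(d\Phi_t)_p=dG_p .$$
By continuity this also holds at $t=\tau$. Then $\operatorname{rank}dG_{\gamma(\tau)}\ge\operatorname{rank}dG_p$, so $\gamma(\tau)\in U$, a contradiction. ∎

By Lemma 3, Theorem A applies to every nonzero $e\in\mathcal L_p$. Hence $f(M)+\mathcal L_p=f(M)$. Since $\dim\mathcal L_p\ge k$, this proves Theorem B. ∎

## 6. Ruled submanifolds

This section is not needed for Theorems A and B. Call $M$ *$k$-ruled* if it is locally foliated by open pieces of $k$-dimensional affine subspaces.

**Corollary C.** *If $M$ is $k$-ruled and $\operatorname{Ric}\ge0$, then $\mu\ge k$ everywhere. If $M$ is also complete, it is a cylinder with a $k$-dimensional generatrix.*

The first assertion is [4, Theorem 3]. The case $n=2$ of the second is [4, Theorem 4].

*Proof.* Let $\gamma$ be a straight segment in $M$ with velocity $e$, where $F(e)=1$. As in (5), it is minimizing, so it is a geodesic. Along it, $g_{\gamma'}$ is the restriction of the fixed inner product $g_e$, whose norm we write as $|\cdot|_e$.

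Complete $e$ to a $g_e$-orthonormal frame $e,E_1,\dots,E_{n-1}$ of $TM$ along $\gamma$ that is parallel for the Chern connection with reference vector $\gamma'$. Let $\chi$ be a smooth function vanishing at the endpoints. Let $c(s,t)$ be a variation of $\gamma$ in $M$ with fixed endpoints and variation field $W=\chi E_i$.

The second variation of length [2, §5.2] is
$$\int\big(\chi'^2-K(e,E_i)\chi^2\big)\,dt,$$
where $K(e,E_i)$ is the flag curvature with flagpole $e$.

We can also differentiate $\int F(\partial_tc)\,dt$ twice in $\mathbb R^N$. With $\ell$ as in §4, we have $dF_e=\ell$, $\operatorname{Hess}_eF=g_e-\ell\otimes\ell$, and $\ell(W')=0$. So the second variation also equals
$$\int\Big(|W'|_e^2+\partial_t\,\ell\big(\partial_s^2c|_{s=0}\big)\Big)\,dt=\int\big(\chi'^2+|E_i'|_e^2\,\chi^2\big)\,dt,$$
where primes denote ordinary derivatives. Since $\chi$ is arbitrary, $K(e,E_i)=-|E_i'|_e^2$, and therefore
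$$\operatorname{Ric}(e)=-\sum_i|E_i'|_e^2 .$$

If $\operatorname{Ric}\ge0$, every $E_i$ is constant. Then $G$ is constant along $\gamma$, so $e\in\mathcal L$. Applying this to all segments in the rulings gives $\mu\ge k$. The second assertion follows from Theorem B. ∎
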